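\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

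\begin{document}

\title[The Milnor fibre of the braid arrangement]
{Weights and cohomology degrees in the Milnor fibre of the braid arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{braid arrangement, Milnor fibre, monodromy, weight filtration, symmetric group}

\begin{abstract}
We study the cohomology of the Milnor fibre of the arrangement of type $A_{n-1}$ as a module
for the symmetric group and the monodromy, at eigenvalues of prime power order $q$. For every $n$,
the weights which occur in such an eigenspace all have the same parity. When $q\geq 30n^{3/4}$
we determine, in every degree, the multiplicity of each irreducible representation whose diagram has no row or column
longer than $q/2$; this accounts for almost all partitions of $n$. When $n(n-1)/2$ is a product of two
primes and $n\geq 38$, we determine the whole cohomology, with its weight filtration and group action.
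The proofs use the boundary of the moduli space of stable rational curves, and
estimates for an intersection form which come from Jucys--Murphy elements.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and notation}

Let $\Sym_n$, $n\geq3$, act on $V=\{x\in\C^n\mid\sum x_i=0\}$, and let $Q=\prod_{i<j}(x_i-x_j)^2$, a polynomial of
degree $m=n(n-1)$. The Milnor fibre of the braid arrangement is $F=Q^{-1}(1)\subset V$. It carries an action of
$\Gamma=\Sym_n\times\mu_m$, and $U=F/\mu_m$ is the projective complement of the arrangement.
For $t\in\mu_m$, let $H^j(F)_t$ be the $t$-eigenspace of the monodromy on $H^j(F,\C)$. This is a $\Sym_n$-module with a
weight filtration $W$. We write $V^\lambda$ for the irreducible representation attached to a partition $\lambda$,
$\ve$ for the sign representation and $\rho$ for the reflection representation.
Then $H^j(F)_{t}\cong\ve\ot H^j(F)_{-t}$, see \cite[\S2]{DL}.

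\begin{definition}\label{def:main}
\begin{enumerate}
\item Throughout, $\zeta\in\mu_m$ has order $q\geq3$, a prime power. Thus $n\equiv 0$ or $1\pmod q$. We put
$k=[n/q]$, $N=kq+1$ and $d=N-3$.
\item For a partition $\lambda$ with dual $\lambda'$, we put $h(\lambda)=\max(\lambda_1,\lambda_1')$.
\end{enumerate}
\end{definition}

Dimca and Lehrer \cite{DL} pose the problem of finding the $\Gamma$-module $H^j(F,\C)$ for each $j$, together with its Hodge
theory, and they find these modules for $n\leq5$. The alternating sum over $j$ is known for all $n$ \cite{DeL}, and so are the
invariants of $\mu_m$ \cite{Le} and of $\Sym_n$ \cite{DPS}. There are computations for small $n$ in \cite{CS,De,Se2}.
Results in low degrees may be found in \cite{Se1,MP,MT}, and see \cite{Ma} for recent vanishing theorems for the twisted homology of
braid groups. However, by \cite{DPS} the eigenspace $H^j(F)_{\zeta}$ is non-zero for $j=k(q-2)$, so no statement that
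the whole eigenspace vanishes can go beyond that degree. The results below concern all degrees.

\begin{thm}\label{thm:A}
For all $n$ and $j$, we have $\Gr^W_wH^j(F)_{\pm\zeta}=0$ unless $w\equiv kq\pmod 2$.
\end{thm}

In the next statement $\chi_N$ is a virtual representation of $\Sym_N$, whose character is written down in \eqref{eq:chi}.

\begin{thm}\label{thm:B}
Suppose that $q\geq30n^{3/4}$, and let $\lambda$ be a partition of $n$ with $h(\lambda)\leq q/2$.
\begin{enumerate}
\item If $q\mid n$, then $V^\lambda$ can occur in $H^j(F)_{-\zeta}$ only for $j=n-2$. Its multiplicity there is its
multiplicity in $(-1)^d\Res_{\Sym_n}\chi_N$.
\item If $q\mid n-1$, then $V^\lambda$ can occur in $H^j(F)_{-\zeta}$ only for $j=n-3$ and $j=n-2$. Its multiplicities there are its
multiplicities in $(-1)^d\chi_N$ and $(-1)^d\rho\ot\chi_N$ respectively.
\end{enumerate}
\end{thm}

By \cite{EL}, the proportion of the partitions of $n$ which satisfy this hypothesis tends to $1$ as $n\to\infty$.
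For $k=2$ and $q\geq19$ we treat all partitions (Theorem \ref{thm:k2}), and this has the following consequence.

\begin{thm}\label{thm:C}
Suppose that $n\geq38$ and that $n(n-1)/2$ is a product of two primes, so that $n=38,47,59,62,74,83,107,\dots$.
Then the $\Gamma$-modules $\Gr^W_wH^j(F,\C)$ are given, for all $w$ and $j$, by the explicit formulae of \S\ref{ss:complete}.
\end{thm}

The general problem remains open. In particular we do not treat resonant eigenvalues $t$ for which the order of $t^2$ has two
distinct prime factors, and when $q$ is small compared with $n$ we obtain only Theorem \ref{thm:A}.

In \S2 the problem is transferred to the moduli space $M_{0,N}$. The basic fact is that on each resonant boundary
divisor, one branch of the node can move without affecting the local system. Theorem \ref{thm:A} is deduced from this in \S3, by an induction
modelled on that of Arbarello and Cornalba \cite{AC}. In \S4 we study an intersection operator attached to the
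resonant strata. It plays the role of the intersection forms of a semismall map \cite{dCM}, and we prove that it is
injective by a spectral estimate, in the spirit of Garland \cite{Ga}. Theorem \ref{thm:B} is proved in \S5, and
the case $k=2$ is solved in \S6.

\section{Moduli of pointed curves and the Euler characteristic}

\subsection{The local system}
For a finite set $B$, let $M_B\subset\ol M_B$ be the moduli spaces of smooth and of stable $B$-pointed curves of genus $0$
(see \cite{Ge}). The variety $M_B$ is affine, of dimension $|B|-3$.
Suppose that $|B|=N\equiv1\pmod q$ and $N>1$. The orbifold fundamental group of $M_B/\Sym(B)$ is generated by half
twists, subject to the braid relations and two relations of lengths $2(N-1)$ and $N(N-1)$ \cite[Theorem 4.5]{Bi}.
Hence there is a $\Sym(B)$-equivariant unitary local system $L$ of rank one on $M_B$, on which each half twist acts by $-\zeta$. We write
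$$
\CH^j_N=H^j(M_N,L),\qquad \chi_N=\sum_j(-1)^j\CH^j_N .
$$

\begin{lem}\label{lem:red}
There are isomorphisms of $\Sym_n$-modules, valid also for the graded pieces of the weight filtration,
$$
H^j(F)_{-\zeta}\cong
\begin{cases}
\Res_{\Sym_n}\CH^j_{n+1}&\text{if }q\mid n,\\
\CH^j_n\oplus\big(\rho\ot\CH^{j-1}_n\big)(-1)&\text{if }q\mid n-1.
\end{cases}
$$
\end{lem}
\begin{proof}
We have $U=M_{\{1,\dots,n,\infty\}}$. Along a half twist $Q$ has winding number one. So, with a suitable choice of orientation,
$H^j(F)_t$ is the cohomology of $U$ in the $\Sym_n$-equivariant local system on which half twists act by $t$.
If $t=-\zeta$ and $q\mid n$, this system is $L$. If $q\mid n-1$, it is the pullback of $L$ by the map $U\to M_n$
which forgets $\infty$. The fibre is $\PP^1$ minus $n$ points. Its first cohomology is $\rho(-1)$, and
$H^1(U,\C)$ maps onto it. The Leray--Hirsch theorem completes the proof.
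\end{proof}

For $e$ dividing $n$ or $n-1$, let $g_e\in\Sym_n$ be a product of $[n/e]$ disjoint $e$-cycles, and let $I_e(t)$ be
the representation induced from the character $g_e\mapsto t^{m/e}$ of $\langle g_e\rangle$. By \cite{DeL} (see \cite[\S2]{DL}),
\begin{equation}\label{eq:X}
X_n(t):=\sum_j(-1)^jH^j(F)_t=I_n(t)+I_{n-1}(t)-I_{[n/2]}(t).
\end{equation}
Lemma \ref{lem:red} gives $\Res\chi_N=X_{N-1}(-\zeta)$ and $(1-\rho)\ot\chi_N=X_N(-\zeta)$. Therefore
\begin{equation}\label{eq:chi}
\chi_N(\sigma)=
\begin{cases}
X_{N-1}(-\zeta)(\sigma)&\text{if }\sigma\in\Sym_{N-1},\\
\frac12X_N(-\zeta)(\sigma)&\text{if $\sigma$ has no fixed point}.
\end{cases}
\end{equation}

\subsection{A partial compactification}
Let $B$ and $C$ be disjoint sets with $|B|\equiv1\pmod q$ and $|B|+|C|\geq3$. We also write $L$ for the pullback of $L$ to
$M_{B\cup C}$, and take $L$ to be trivial if $|B|=1$. The boundary divisors of $\ol M_{B\cup C}$ correspond to splittings of $B\cup C$
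into two parts. If one part contains $s$ elements of $B$, the monodromy of $L$ about the divisor is $\zeta^{s(s-1)}$.
Call the divisor {\it resonant} if this number is $1$. Since $q$ is a prime power, this means that $s\equiv0$ or $1\pmod q$.

Let $Y_{B,C}\subset\ol M_{B\cup C}$ be the complement of the non-resonant divisors. Then $L$ extends to $Y_{B,C}$.
Each resonant divisor of $Y_{B,C}$ has the form
\begin{equation}\label{eq:div}
D=Y_{B_1,C_1}\times Y_{B_2,C_2},\qquad (|B_1|-1)+(|B_2|-1)=|B|-1.
\end{equation}
Here the node is counted in $B_1$ on the component for which $s\equiv0$, and in $C_2$ on the other component.
We have $L|_D\cong L\boxtimes L$, because the two sides have the same monodromy about every boundary divisor of the simply connected variety $\ol D$.

\begin{lem}\label{lem:hodge}
Let $Y=Y_{B,C}$ and $M=M_{B\cup C}$.
\begin{enumerate}
\item $H_c^j(Y,L)=H^j(Y,L)$ is pure of weight $j$. These spaces satisfy the hard Lefschetz theorem and the Hodge--Riemann relations.
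\item For $j<\dim Y$, the restriction $H^j(Y,L)\to\bigoplus_DH^j(D,L)$ to the resonant divisors is injective.
\item Let $Y^{[s]}$ be the disjoint union of the intersections of $s$ distinct resonant divisors. Then $\Gr^W_wH^{w-s}(M,L)$ is the
homology, at the term $H^{w-2s}(Y^{[s]},L)$, of the complex formed by the Gysin maps.
\end{enumerate}
\end{lem}
\begin{proof}
The boundary has normal crossings, and each point outside $Y$ lies on a divisor with non-trivial monodromy. So the
extension of $L$ from $Y$ by zero equals its derived direct image. This sheaf is an eigensheaf for the normalisation of $\ol M_{B\cup C}$ in a
cyclic cover of $M$, which is a projective variety with quotient singularities. Now (1) and (3) follow from the Hodge theory of
such varieties \cite[\S1]{St}. An ample class $\eta$ is a linear combination of boundary divisors, and the non-resonant ones
do not meet $Y$. So if $u$ restricts to zero on every $D$, then $\eta u=0$, and (2) follows from hard Lefschetz.
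\end{proof}

\subsection{Trees}\label{ss:trees}
From now on $Y=Y_{\{1,\dots,N\},\emptyset}$. If $k=1$ then $Y=M_N$, so $\CH^*_{q+1}$ is pure and concentrated in degree $q-2$.
In general the resonant divisors $D_S$ are indexed by the non-empty subsets $S$ with $q\mid|S|$ and $|S|<N-1$.

The strata $M_T$ of $Y$ are indexed by the stable trees $T$ with legs $1,\dots,N$, all of whose edges are resonant.
We identify $T$ with its set of edges, that is, of splittings. Thus $M_T$ has codimension $|T|$, and the subsets of $T$ are its contractions.
A {\it flag} at a vertex is a leg or a half edge. Its {\it charge} is the number of legs reached through it, modulo $q$.
Legs have charge $1$, and each edge has one flag of charge $1$ and one of charge $0$. Let $B_v$ and $C_v$ be the sets of flags of charge
$1$ and $0$ at the vertex $v$. Then
$$
|B_v|=k_vq+1,\qquad\sum_vk_v=k,
$$
and the closure of $M_T$ in $Y$ is $\prod_vY_{B_v,C_v}$. Call $v$ {\it large} if $k_v>0$, and {\it small} otherwise.
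A small vertex lies on at least two edges, so every branch of $T$ contains a large vertex. Hence the number $e_v$ of edges at $v$ satisfies
\begin{equation}\label{eq:val}
k_v+e_v\leq k .
\end{equation}
A tree with no small vertices will be called {\it plain}.

\section{Relations between monodromy and weights}

\begin{prop}\label{prop:parity}
We have $H^j(Y_{B,C},L)=0$ unless $j\equiv|B|-1\pmod2$.
\end{prop}
\begin{proof}
We use induction on $|B|+|C|$. If this number is $3$, then $|B|=1$ and the space is a point.

Suppose that $C=\emptyset$. By \eqref{eq:div} and induction, the cohomology of each resonant divisor lies in degrees congruent to
$|B|-1$. Lemma \ref{lem:hodge}(2) gives the result below the middle degree, and hard Lefschetz gives it above.
The middle degree is $|B|-3$, which has the required parity.

Now let $c\in C$, and let $\pi:Y_{B,C}\to Y'=Y_{B,C\setminus c}$ forget $c$. This is the universal curve over $Y'$, and $L=\pi^*L$.
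We have $R^0\pi_*\C=\C$ and $R^1\pi_*\C=0$. For a resonant divisor $D$ of $Y'$, choose one of the two components of $\pi^{-1}(D)$.
Its class is a section of $R^2\pi_*\C$ supported on $D$. On a fibre over $D$ it has degrees $1$ and $-1$ on the two components
through the corresponding node, and degree $0$ on the others. As the dual graph of a fibre is a tree, we obtain an exact sequence
$$
0\to\bigoplus_D\C_D\to R^2\pi_*\C\to\C_{Y'}\to0,
$$
in which the last map is the total degree. By induction, $H^*(Y',L)$ and all the $H^*(D,L)$ lie in degrees congruent to $|B|-1$.
The Leray spectral sequence of $\pi$ now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:parity}, the cohomology of the closure of any stratum of $Y$ lies in degrees congruent to $\sum_vk_vq=kq$.
By Lemma \ref{lem:hodge}(3), all weights of $\CH_N^*$ are congruent to $kq$. Now apply Lemma \ref{lem:red}.
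\end{proof}

\begin{ex}
In the computations of \cite[\S5]{DL}, the weights are $1$ and $3$ for $(n,q)=(4,3)$, they are $2$ and $4$ for $(n,q)=(5,4)$,
and the only weight for $(n,q)=(5,5)$ is $3$.
\end{ex}

\section{An intersection operator}

\subsection{Definition}\label{ss:G}
Let $Y_r\subset Y$ be the union of the strata whose trees have at most $r$ large vertices. These sets are open,
with $Y_1=M_N$ and $Y_k=Y$. Fix $r$ with $2\leq r\leq k$. In this section all trees have exactly $r$ large vertices.

Let $X_T$ be the closure of $M_T$ in $Y_r$. Forgetting the small vertices and the flags of charge $0$ gives a smooth projective map
$$
\pi_T:X_T\to P_T:=\prod_{v\text{ large}}M_{B_v}.
$$
We have $\dim P_T=d_r:=d-2(r-1)$, and the fibres have dimension $2(r-1)-|T|$. The system $L|_{X_T}$ is the pullback of
$\pi_{T*}L$, and we put
\begin{equation}\label{eq:E}
E_T=H^{d_r}(P_T,\pi_{T*}L)\cong\bigotimes_{v\text{ large}}H^{|B_v|-3}(M_{B_v},L).
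\end{equation}
This isomorphism is well defined up to a scalar of modulus one. It commutes with the permutations of the legs at each vertex,
since half twists act by $-\zeta$ on both sides.

If $T'\subset T$, then contraction identifies the large vertices of $T$ and $T'$, and also their sets $B_v$.
Hence $P_T=P_{T'}$, and restriction from $X_{T'}$ to $X_T$ gives a canonical identification $E_{T'}=E_T$. We use these identifications without comment.
Choose an invariant Hermitian inner product on each $\CH^{b-3}_b$. Then \eqref{eq:E} gives inner products on the $E_T$, for which
the identifications and the action of $\Sym_N$ are unitary.

Let $E=\bigoplus_\tau E_\tau$, the sum being over the plain trees, and let $i_\tau$ be the inclusion of $X_\tau$ in $Y_r$. Define
$$
g=\sum_\tau i_{\tau*}\pi_\tau^*:E\to H^d(Y_r,L),\qquad
\CG=\sum_{\tau}\pi_{\tau*}i_\tau^*\,g:E\to E.
$$
We write $(x)_a=x(x-1)\cdots(x-a+1)$.

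\begin{lem}\label{lem:I}
The component $E_\tau\to E_{\tau'}$ of $\CG$ is zero unless $T=\tau\cup\tau'$ is a tree with $r$ large vertices. In that case it is multiplication by
\begin{equation}\label{eq:I}
I(\tau,\tau')=(-1)^{|\tau\cap\tau'|}\,J\prod_{v\text{ large}}(|B_v|+|C_v|-3)_{|C_v|},
\end{equation}
where the vertices are those of $T$, and $J$ is defined as follows. Mark the flag of charge $0$ on each edge of $\tau\cap\tau'$. If each large vertex $v$ has
$|C_v|$ marked flags and each small vertex $w$ has $|C_w|-2$, then $J=\prod_w(|C_w|-2)!$. Otherwise $J=0$.
\end{lem}
\begin{proof}
If $X_\tau$ and $X_{\tau'}$ meet, they meet cleanly along $X_T$. By the excess intersection formula, the component in question is multiplication by the
integral of $\prod_{e\in\tau\cap\tau'}(-\psi_e-\psi'_e)$ over a fibre of $\pi_T$. Here $\psi_e$ and $\psi_e'$ are the cotangent classes at the
flags of $e$ of charges $0$ and $1$.

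Cut $T$ at $e\in\tau\cap\tau'$, and let $T_1$ be the half containing the flag of charge $1$, regarded as a leg. If $T_1$ has $r_1$ large
vertices, it is a union $\tau_1\cup\tau_1'$ of two plain trees with $r_1-1$ edges each. Its factor in the fibre therefore has dimension
$2(r_1-1)-|T_1|=|\tau_1\cap\tau_1'|$. The edges of $\tau_1\cap\tau_1'$ already supply a class of top degree on this factor, so $\psi'_e$ may be omitted.

The integral is now a product over the vertices, and vanishes unless the number of marked flags at each vertex is the dimension of its factor.
The dilaton equation gives $(|B_v|+|C_v|-3)_{|C_v|}$ at a large vertex, and $(|C_w|-2)!$ at a small one.
\end{proof}

\subsection{Simple vertices}
A small vertex is {\it simple} if it has one leg and two edges, and both edges lead to large vertices.
Suppose that $T$ has a simple vertex with leg $x$, whose neighbours $v$ and $v'$ carry the sets of legs $A$ and $A'$.
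Contracting the edge to $v$ gives a tree fixed by $\Sym(A\cup x)$. So this group acts on $E_T$, by a representation $\alpha$.
In the same way $\Sym(A'\cup x)$ acts on $E_T$, by a representation $\beta$. The two groups do not commute in $\Sym_N$.
However {\it $\alpha$ and $\beta$ commute}, as they act on different factors of \eqref{eq:E}.

Both groups act on $\Hom(V^\lambda,E_T)$, which we give the Hilbert--Schmidt norm. Let $P$ and $P'$ be the orthogonal projections onto the invariants of
$\Sym(A\cup x)$ and of $\Sym(A'\cup x)$. For $z\in A'$ put
$$
\beta_z=\beta((x\,z)),\qquad K_z=\sum_{y\in A\cup x}(y\,z).
$$
Up to conjugacy $K_z$ is a Jucys--Murphy element. Its eigenvalues on $V^\lambda$ are contents of boxes of $\lambda$, and on the
$V^\mu$-isotypic part for $\Sym(A\cup x)$ they are contents of boxes which can be added to $\mu$, see \cite{OV}.

\begin{lem}\label{lem:angle}
If $f\in\Hom(V^\lambda,E_T)$ is invariant under $\Sym(A\cup x)\times\Sym(A')$, then
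\begin{equation}\label{eq:PP}
(|A|+1)(|A'|+1)PP'f=(|A|+1)f+\sum_{z\in A'}\beta_zfK_z .
\end{equation}
Consequently $\|P'P\|^2\leq h(\lambda)/(1+\min(|A|,|A'|))$.
\end{lem}
\begin{proof}
For $y\in A$ and $z\in A'$, let $a_y$ and $b_z$ be the operators by which $(x\,y)$ and $(x\,z)$ act on $\Hom(V^\lambda,E_T)$, and let $a_x=1$. Then
$(|A'|+1)P'f=f+\sum_zb_zf$. Each $b_zf$ is $\Sym(A)$-invariant, so
$$
(|A|+1)Pb_zf=\sum_{y\in A\cup x}a_yb_zf=\sum_{y\in A\cup x}a_yb_za_yf .
$$
Since $\alpha$ and $\beta$ commute, $a_yb_za_yf=\beta_z\circ f\circ(y\,z)$. This proves \eqref{eq:PP}.

To bound $\|P'f\|$ when $Pf=f$, we may average $f$ over $\Sym(A')$. Pairing \eqref{eq:PP} with $f$, and using $\|K_z\|\leq h(\lambda)-1$, we obtain
$$
\|P'f\|^2\leq\Big(\frac1{|A'|+1}+\frac{h(\lambda)-1}{|A|+1}\Big)\|f\|^2.
$$
The stated bound follows.
\end{proof}

\begin{prop}\label{prop:inj}
Suppose that $q\geq30^4k^3$ and $h(\lambda)\leq3q/5$. Then $\CG$, and hence $g$, is injective on the $V^\lambda$-isotypic part of $E$.
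\end{prop}
\begin{proof}
Let $\Phi=(\Phi_\tau):V^\lambda\to E$ be equivariant, with $\CG\Phi=0$. Then
\begin{equation}\label{eq:zero}
\sum_{\tau,\tau'}I(\tau,\tau')\langle\Phi_\tau,\Phi_{\tau'}\rangle=0 .
\end{equation}
We shall write the left side as a sum of squares together with smaller terms.

Call an edge {\it direct} if it joins two large vertices, and call its end of charge $0$ its {\it host}. To {\it pin} a direct edge is to subdivide it
by a new vertex, and to move one of the legs of the host to this vertex. The new vertex is simple. Conversely, contracting either edge
at a simple vertex undoes a pinning.

Call a tree $R$ {\it simple} if all its small vertices are simple. The plain trees $\tau\subset R$ are then obtained by contracting one of the two
edges at each small vertex. Put
$$
\Psi_R=\sum_{\tau\subset R}\pm\Phi_\tau\in\Hom(V^\lambda,E_R),
$$
where the sign changes whenever the choice is changed at one vertex. This defines $\Psi_R$ up to sign.
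Let $s_j=\sum\|\Psi_R\|^2$, summed over the simple trees with $j$ direct edges. Thus $s_{r-1}=\|\Phi\|^2$.

\medskip

{\it Step 1. We have}
\begin{equation}\label{eq:sj}
s_j\leq\frac1{j!}\Big(\frac{10k}q\Big)^js_0 .
\end{equation}
Let $R$ be simple with $j-1$ direct edges, let $w$ be a small vertex of $R$, and let $R_1,R_2$ be the two contractions at $w$.
Then $\Psi_R=\pm\Psi_{R_1}\pm\Psi_{R_2}$, and the two summands lie in the images of the projections $P$ and $P'$ attached to $w$.
By \eqref{eq:val} a large vertex carries at least $q-k\geq15q/16$ legs. So Lemma \ref{lem:angle} gives $\|P'P\|\leq4/5$, and
$$
\|\Psi_R\|^2\geq\tfrac15\big(\|\Psi_{R_1}\|^2+\|\Psi_{R_2}\|^2\big).
$$
Sum over the pairs $(R,w)$. On the left each $R$ occurs at most $k$ times. On the right each simple tree with $j$ direct edges occurs
once for each way of pinning one edge, so at least $jq/2$ times. Hence $ks_{j-1}\geq jqs_j/10$, which gives \eqref{eq:sj}.

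\medskip

{\it Step 2. We regroup the terms of \eqref{eq:zero}.}
Let $T=\tau\cup\tau'$. For a large vertex $v$ of $T$, let $\ell_v$ be the number of its legs, and write $|C_v|=f_v+f_v'$, where $f_v$ counts the flags on direct edges.
As $|B_v|+|C_v|=\ell_v+e_v$, the factor of $v$ in \eqref{eq:I} is
$$
(\ell_v+e_v-3)_{f_v}\,(|B_v|+f'_v-3)_{f'_v}.
$$
By Vandermonde's identity,
$$
(\ell_v+e_v-3)_{f_v}=\sum_a\binom{f_v}{a}(\ell_v)_{f_v-a}\,(e_v-3)_a .
$$
Here $\binom{f_v}a(\ell_v)_{f_v-a}$ is the number of ways of pinning all but $a$ of the direct edges hosted by $v$.
Pinning does not change $|B_v|$, $e_v$ or $f_v'$. Therefore
\begin{equation}\label{eq:c}
\begin{aligned}
I(\tau,\tau')&=(-1)^{|\tau\cap\tau'|}\sum_{\wt T}c,\\
c&=J\prod_{v\text{ large}}(e_v-3)_{a_v}(|B_v|+f'_v-3)_{f'_v},
\end{aligned}
\end{equation}
where $\wt T$ runs over the trees obtained from $T$ by pinning a set of direct edges, and $a_v$ is the number of direct edges of $\wt T$ hosted by $v$.

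Given $(\tau,\tau',\wt T)$, let $R$ and $R'$ be obtained by adjoining to $\tau$ and to $\tau'$ all the edges at the simple vertices of $\wt T$.
Then $R$ and $R'$ are simple, their small vertices are exactly the simple vertices of $\wt T$, and $R\cup R'=\wt T$.
In particular they have the same number $j$ of direct edges. Call a pair $(R,R')$ which arises in this way {\it admissible}.

The triples giving a fixed admissible pair correspond to arbitrary choices of plain trees $\tau\subset R$ and $\tau'\subset R'$.
Indeed the vertices created by pinning are those at which the two choices agree. The number $c=c(R,R')$ does not depend on
these choices, and $(-1)^{|\tau\cap\tau'|}$ changes sign whenever one choice is changed at one vertex.
If $j=0$, then $R=R'$ and $c=1$. Thus \eqref{eq:zero} becomes
\begin{equation}\label{eq:regroup}
(-1)^{r-1}s_0+\sum_{j\geq1}\ \sum_{(R,R')}\pm c(R,R')\langle\Psi_R,\Psi_{R'}\rangle=0,
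\end{equation}
where the inner sum is over the admissible pairs with $j$ direct edges.

\medskip

{\it Step 3. If $R$ has $j\geq1$ direct edges, then}
\begin{equation}\label{eq:count}
\sum_{R'}|c(R,R')|\leq(8j)^jN^{j/2}.
\end{equation}
A {\it cluster} of $\wt T$ is a connected component of the subgraph spanned by the small vertices which are not simple.
Exactly one of the flags leaving a cluster has charge $1$. It is either a leg, or lies on an edge counted by some $f'_v$, and every edge so counted
arises in this way. A cluster is adjacent to $b+1$ large vertices for some $b\geq2$, because $b=1$ would make it a simple vertex.
The sum of the numbers $b$ over all clusters, plus $\sum_va_v$, is $j$.

We may construct $\wt T$ from $R$ by removing from their hosts the $j$ flags of charge $0$ on the direct edges, and putting them back one at a time.
In the tree being built in place of its host, such a flag is attached to a vertex, or subdivides an internal edge, a flag of a direct edge of $R$, or a leg.
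If we do not distinguish between the legs which are still on the large vertex, there are at most $4j$ possibilities each time. So there are at most $(4j)^j$ patterns.
For a given pattern, $\wt T$ is determined by the legs of its clusters, each of which has at most $N$ values. Given $\wt T$, the tree $R'$ is determined
by the direct edges of $R$ which it omits, which leaves at most $2^j$ possibilities.

Each cluster thus contributes to the sum a factor at most $N$, either from the choice of its leg or from one factor of $(|B_v|+f'_v-3)_{f'_v}$.
It contributes at most $(b-1)!\leq k^{b-2}$ to $J$, and $Nk^{b-2}\leq N^{b/2}$. Finally, since $a_v\leq e_v$, each factor of $(e_v-3)_{a_v}$ has modulus at most
$k\leq N^{1/2}$. This proves \eqref{eq:count}.

\medskip

Now $c(R,R')=c(R',R)$ and $2|\langle\Psi_R,\Psi_{R'}\rangle|\leq\|\Psi_R\|^2+\|\Psi_{R'}\|^2$. Since $j^j\leq3^jj!$, we deduce from
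\eqref{eq:sj}, \eqref{eq:regroup} and \eqref{eq:count} that
$$
s_0\leq s_0\sum_{j\geq1}\Big(\frac{240\,k\sqrt N}q\Big)^j .
$$
The hypothesis on $q$ gives $240k\sqrt N/q<1/3$. Hence $s_0=0$, and then $\Phi=0$ by \eqref{eq:sj}.
\end{proof}

\section{Relations between the symmetric group action and cohomology degree}

A subscript $\lambda$ will denote the $V^\lambda$-isotypic part of a $\Sym_N$-module.

\begin{thm}\label{thm:conc}
Suppose that $q\geq30^4k^3$, and let $\lambda$ be a partition of $N$ with $h(\lambda)+k+2\leq3q/5$. Then $(\CH^j_N)_\lambda=0$ for $j\neq d$.
\end{thm}
\begin{proof}
As $M_N$ is affine, only $j<d$ is in question. The case $k=1$ was noted in \S\ref{ss:trees}, and we use induction on $k$.

Let $T$ have $r\geq2$ large vertices. Forgetting the flags of charge $0$ one at a time, as in Lemma \ref{lem:red}, we see that $H^*(M_T,L)$ has a filtration
whose graded space is the tensor product of $\bigotimes_{v\text{ large}}H^*(M_{B_v},L)$ with the cohomology of the fibre of $M_T\to P_T$.
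For the group permuting the legs at a large vertex $v$, the constituents of the latter occur in the $|C_v|$-th tensor power of the permutation representation.
Restricting to one letter fewer, or tensoring with the permutation representation, lowers $h$ by at most one.
So by Frobenius reciprocity, a constituent $V^\mu$ of $H^*(M_{B_v},L)$ can contribute to $(\bigoplus_TH^*(M_T,L))_\lambda$ only if
$h(\mu)\leq h(\lambda)+e_v$. By \eqref{eq:val} we then have $h(\mu)+k_v\leq h(\lambda)+k$, so by induction $V^\mu$ occurs only in the top degree.
Hence, summing over any $\Sym_N$-stable set of trees with $r$ large vertices,
\begin{equation}\label{eq:strata}
\Big(\bigoplus_TH^i(M_T,L)\Big)_\lambda=
\begin{cases}
0&\text{if }i<d_r,\\
(\bigoplus_TE_T)_\lambda&\text{if }i=d_r.
\end{cases}
\end{equation}
The same argument applies to sums over pairs $(T,S)$ with $S\in T$.

Let $Z_r=Y_r\setminus Y_{r-1}$. The cohomology with supports $H^i_{Z_r}(Y_r,L)$ is built from the spaces $H^{i-2|T|}(M_T,L)$ with $M_T\subset Z_r$.
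If $T$ has $s$ small vertices, then $d_r+2|T|=d+2s$. By \eqref{eq:strata}, it follows that $H^i_{Z_r}(Y_r,L)_\lambda=0$ for $i<d$, and that
restriction to the plain strata embeds $H^d_{Z_r}(Y_r,L)_\lambda$ in $E_\lambda$. The Gysin maps of the $X_\tau$ give a section of this restriction.
So $H^d_{Z_r}(Y_r,L)_\lambda=E_\lambda$, and its map to $H^d(Y_r,L)$ is $g$, which is injective by Proposition \ref{prop:inj}.
By the exact sequence of cohomology with supports,
$$
H^j(Y_r,L)_\lambda\to H^j(Y_{r-1},L)_\lambda
$$
is surjective for all $j<d$. It therefore suffices to prove that $H^j(Y,L)_\lambda=0$ for $j<d$. For $j=d-1$ this is Proposition \ref{prop:parity}.

Let $j\leq d-2$, and suppose that $V^\lambda\subset H^j(Y,L)$. By Lemma \ref{lem:hodge}(2) there is a least $r\geq2$ for which the restriction
\begin{equation}\label{eq:res}
V^\lambda\to\bigoplus_SH^j(D_S\cap Y_r,L)
\end{equation}
is non-zero. This map lifts to cohomology with supports in $D_S\cap Z_r$. In $D_S$ the stratum $M_T$ has codimension $|T|-1$.
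So the argument of the last paragraph shows that $j=d-2$, and that \eqref{eq:res} is the composite of an equivariant map
$$
V^\lambda\to\bigoplus_{\tau\text{ plain}}\ \bigoplus_{S\in\tau}E_\tau,\qquad u\mapsto(\xi_{\tau,S}(u)),
$$
with the Gysin maps of the inclusions $X_\tau\subset D_S\cap Y_r$.

For an invertible regular function $f$ on $M_N$, let $\xi(f,u)\in E$ have the components $\sum_{S\in\tau}\ord_{D_S}(f)\,\xi_{\tau,S}(u)$.
The divisor of $f$ is cohomologous to zero, so
$$
g(\xi(f,u))=\sum_S\ord_{D_S}(f)\,[D_S]\cup u=0\quad\text{in }H^d(Y_r,L).
$$
Modulo constants, these functions are products of powers of the differences of the marked points. They therefore span a submodule of the tensor square of the
permutation representation. So the $\xi(f,u)$ span a module whose constituents $V^\nu$ satisfy $h(\nu)\leq h(\lambda)+2$, and
Proposition \ref{prop:inj} gives $\xi(f,u)=0$.

Given $S\in\tau$, refine $\tau$ to a trivalent stable tree, and let $f$ be a suitable cross-ratio of four legs, one in each of the four branches adjoining the edge $S$.
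Then $f$ has order $1$ along $D_S$, and order $0$ along the divisors of the other edges of $\tau$. Hence $\xi_{\tau,S}=0$ for all $\tau$ and $S$. This contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $q^4\geq30^4n^3\geq30^4k^3q^3$. By Lemma \ref{lem:red}, the multiplicities of $V^\lambda$ in $H^*(F)_{-\zeta}$ involve only those
constituents $V^\nu$ of $\CH^*_N$ with $h(\nu)\leq q/2+1$. As $k+3\leq q/10$, Theorem \ref{thm:conc} applies to these.
So they occur only in $\CH^d_N$, with the same multiplicities as in $(-1)^d\chi_N$.
\end{proof}

\section{The case \texorpdfstring{$k=2$}{k=2}}

In this section $q\geq19$, $N=2q+1$ and $d=2q-2$. We write $\Omega$ for the $\Sym_{q+1}$-module $\CH^{q-2}_{q+1}=(-1)^q\chi_{q+1}$.
For a partition $\kappa$ of $4$, let $a_\kappa$ be the multiplicity of $V^{(q-3,\kappa)}$ in $\Omega$. These five numbers are given by \eqref{eq:chi}.
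Put $\Delta=1$ if $q$ is odd, and $\Delta=1+\ve$ if $q$ is even.

\begin{thm}\label{thm:k2}
We have $\CH^j_N=0$ unless $d-2\leq j\leq d$. Moreover:
\begin{enumerate}
\item $\CH_N^{d-2}=\Delta$, and it is pure of weight $d-2$.
\item $\CH_N^{d-1}=\Delta\ot\big(V^{(N-2,2)}+\sum_{\kappa}a_\kappa V^{(N-4,\kappa)}\big)$, and it is pure of weight $d$.
\item $\CH^d_N=\chi_N+\CH_N^{d-1}-\CH_N^{d-2}$. Its only weights are $d$ and $d+2$, and
$$
\Gr^W_{d+2}\CH^d_N=\Ind_{\Sym_q\wr\Sym_2}^{\Sym_N}(\Omega\ot\Omega)-\Ind_{\Sym_q\times\Sym_{q+1}}^{\Sym_N}(\Omega\ot\Omega)+\Delta,
$$
where $\Sym_2$ interchanges the two factors.
\end{enumerate}
\end{thm}

We first need some information about $\Omega$.

\begin{lem}\label{lem:omega}
The trivial representation occurs once in $\Omega$. The sign representation occurs once if $q$ is even, and does not occur if $q$ is odd.
Every other constituent $V^\mu$ satisfies $h(\mu)\leq q-3$, except that for odd $q$ there is one with $\mu_1'=q-2$.
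\end{lem}
\begin{proof}
The group $\Sym_{q-2}$ acts freely on $M_{q+1}$, whose Euler characteristic is $\pm(q-2)!$. So $\Omega$ restricts to the regular representation of $\Sym_{q-2}$.
Hence exactly one constituent has $\mu_1\geq q-2$, and its space of $\Sym_{q-2}$-invariants has dimension one.
That space has dimension $3$ when $\mu_1$ is $q$ or $q-1$, so $\mu_1$ is $q+1$ or $q-2$. The same holds for columns.

Now use Lemma \ref{lem:red} with $n=q$. By \cite{DPS}, in the form stated in \cite[\S2]{DL}, the eigenvalues on $H^{q-2}(F/\Sym_q,\C)$ are the
roots of unity of order $2q$ if $q$ is odd, and of order $q$ if $4\mid q$. So $\Res_{\Sym_q}\Omega$ always contains the trivial representation, and contains $\ve$ exactly
when $q$ is even. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k2}]
The resonant divisors $D_S$ have $|S|=q$. Two of them meet exactly when the subsets are disjoint, and no three meet.
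Each $D_S$ is a $\PP^1$-bundle over $P_S=M_{q+1}\times M_{q+1}$, so its cohomology consists of a copy of $E_S=\Omega\ot\Omega$ in each of the degrees $d-2$ and $d$.
We take the first factor to belong to the vertex with legs $S$, and the second to the host. By Lemma \ref{lem:I},
$$
\CG=\CA-(q-1),\qquad\text{where }(\CA\xi)_S=\sum_{S'\cap S=\emptyset}\xi_{S'}.
$$
We use the Hodge inner product on $\Omega$. The operator $\CA$ is self-adjoint.

By Lemma \ref{lem:hodge} and Proposition \ref{prop:parity}, $H^*(Y,L)$ lies in degrees $d-2$, $d$ and $d+2$. Since $\CH_N^j=0$ for $j>d$,
Lemma \ref{lem:hodge}(3) gives the assertions about degrees and weights, the equalities
$$
\CH^{d-2}_N=H^{d-2}(Y,L),\qquad\CH_N^{d-1}=\Ker g,
$$
and an exact sequence
\begin{equation}\label{eq:top}
0\to\Gr^W_{d+2}\CH^d_N\to\bigoplus_{\{S,S'\}}E_{\{S,S'\}}\ot o_{\{S,S'\}}\to E\to H^{d+2}(Y,L)\to0 .
\end{equation}
Here $o_{\{S,S'\}}$ is the orientation line of the two element set $\{S,S'\}$.

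Also $H_c^j(M_N,L)=0$ for $j<d$, so $H^{d-2}(Y,L)=H^{d-2}(\bigcup_SD_S,L)$. By Mayer--Vietoris this is the space of those
$\xi\in E$ with $\xi_S=\xi_{S'}$ whenever $S\cap S'=\emptyset$. Each $S$ is disjoint from $q+1$ others, and therefore
\begin{equation}\label{eq:low}
\CH_N^{d-2}=\Ker(\CA-(q+1)).
\end{equation}

We now find the eigenvalues of $\CA^2$ which are at least $(q-1)^2$. Let $E(\nu,\mu)\subset E$ be the part on which the first factor $\Omega$ is
$V^\nu$-isotypic and the second is $V^\mu$-isotypic. Then $\CA$ maps $E(\nu,\mu)$ to $E(\mu,\nu)$.
An equivariant map $V^\lambda\to E(\nu,\mu)$ is determined by one component $f:V^\lambda\to E_S$. Applying \eqref{eq:PP} with $A'=S$ and $|A|=q$, we obtain
$$
\CA^2=q+1+\Theta,\qquad\text{where }\Theta f=\sum_{z\in S}\beta_zfK_z .
$$
So we require the eigenvalues of $\Theta$ which are at least $q(q-3)$. For each $z$, the operators $f\mapsto\beta_zf$ and $f\mapsto fK_z$ commute.
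The first has eigenvalues $\pm1$, and the relevant eigenvalues of the second lie between $-\mu_1'$ and $\mu_1$.

\medskip

(i) {\it Neither $V^\mu$ nor $V^\nu$ has dimension one.} We claim that there is no such eigenvalue. Suppose that $f$ is an eigenvector for one.
If $h(\mu)\leq q-3$, then $\beta_zfK_z=(q-3)f$ for all $z$. As $\mu$ has $q+1$ boxes, $\mu_1$ and $\mu_1'$ cannot both be $q-3$.
So all the $\beta_z$ act on the image of $f$ by the same sign. The transpositions $(x\,z)$ generate $\Sym(S\cup x)$, so $V^\nu$ has dimension one, which is a contradiction.
Applying $\CA$, we see that $h(\nu)\leq q-3$ is impossible too.

By Lemma \ref{lem:omega} we are left with $\mu=\nu$ and $\mu_1'=q-2$, so that $\mu_1\leq4$. Then $f\mapsto\beta_zfK_z$ is bounded above by $4$ where $\beta_z=1$,
and by $q-2$ where $\beta_z=-1$. That is, it is bounded above by $\frac12(q+2)-\frac12(q-6)\beta_z$.
The sum $\sum_z\beta_z$ is a Jucys--Murphy element acting on $V^\nu$, so it is at least $-(q-3)$. Hence
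$$
\Theta\leq\tfrac12q(q+2)+\tfrac12(q-6)(q-3)=q(q-3)-\tfrac12(q-18).
$$
As $q\geq19$, this proves the claim.

\medskip

(ii) {\it $V^\nu$ is trivial and $V^\mu$ is not.} Then $\Theta$ is multiplication by $\sum_zK_z$. By Pieri's rule $\lambda/\mu$ is a horizontal strip of $q$ boxes,
and each such $\lambda$ occurs once for each copy of $V^\mu$ in $\Omega$. The eigenvalue of $\Theta$ is the sum of the contents of $\lambda/\mu$, minus $\binom q2$.
This is at most $q\mu_1$, with equality only if the strip lies in the first row. Since $\mu_1\leq q-3$, the value $q(q-3)$ is never exceeded, and it is
attained exactly for $\mu=(q-3,\kappa)$ and $\lambda=(N-4,\kappa)$. The operator $\CA$ interchanges the summands of $E(\nu,\mu)\oplus E(\mu,\nu)$, so its
eigenspaces there for $q-1$ and $-(q-1)$ are both equal to $a_\kappa V^{(N-4,\kappa)}$.

\medskip

(iii) {\it Both are trivial.} Then $E(\nu,\mu)$ is the permutation module on the subsets $S$. By equivariance and symmetry, $\CA$ is $c$ times the adjacency operator
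of the Kneser graph, where $c=\pm1$. Its eigenvalue on $V^{(N-i,i)}$ is $c(-1)^i(q+1-i)$, see \cite[Theorem 9.4.3]{GR}.

\medskip

If $q$ is even, replacing $\zeta$ by its Galois conjugate $-\zeta$ tensors all the modules with $\ve$. This reduces the cases
involving the sign representation to (ii) and (iii).

It now follows from \eqref{eq:low} that all constituents of $H^{d-2}(Y,L)$ have dimension one. If $\dim V^\lambda>1$, then $H^d(Y,L)_\lambda$ is therefore
primitive for an invariant ample class. By the projection formula,
$$
\int_Yg\xi\cup\ol{g\xi}=\sum_S\int_{P_S}(\CG\xi)_S\cup\ol{\xi_S}.
$$
The classes in $E_S$ are primitive, $g$ has Hodge type $(1,1)$, and the Hodge--Riemann signs in dimensions $d$ and $d-2$ are opposite.
So on $E_\lambda$ the form $\langle\CG\xi,\xi\rangle$ is a negative multiple of $\|g\xi\|^2$. Thus $\CG\leq0$ and $\Ker g=\Ker\CG$ on $E_\lambda$.

If $c=-1$ in (iii), then $\CG$ would have the eigenvalue $1$ on $V^{(N-1,1)}$. Hence $c=1$. Now (1) follows from \eqref{eq:low}.
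Cases (i)--(iii) show that $\Ker\CG$ is the module in (2). It has no constituent of dimension one, and so it equals $\Ker g$.

It remains to identify the terms of \eqref{eq:top}. The last is $\Delta$, by hard Lefschetz, and $E$ is the second induced module in (3).
The stabiliser of $\{S,S'\}$ is $\Sym_q\wr\Sym_2$. The generator of $\Sym_2$ acts on $E_{\{S,S'\}}=\Omega\ot\Omega$ by a multiple of $a\ot b\mapsto b\ot a$.
The multiple is $1$, because the invariant class in $H^{d-2}(Y,L)$ restricts to a generator of the product of the two trivial summands.
This generator acts on $o_{\{S,S'\}}$ by $-1$. So the first induced module in (3) is the middle direct sum of \eqref{eq:top}, the interchange being
\begin{equation}\label{eq:swap}
a\ot b\mapsto-\,b\ot a .
\end{equation}
This completes the proof.
\end{proof}

\begin{rk}
\begin{enumerate}
\item In Theorem \ref{thm:k2}(3), the interchange of factors always carries the sign shown in \eqref{eq:swap}.
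\item The $\Sym_{q-3}$-invariants of $\Omega$ have dimension $q-2$, whence $\sum_\kappa a_\kappa\dim V^\kappa=q-3$. So partitions with $h(\lambda)=2q-3$
occur in $\CH_N^{d-1}$, and the bound on $h(\lambda)$ in Theorem \ref{thm:conc} is sharp up to a constant factor.
\end{enumerate}
\end{rk}

\begin{ex}
For $q=3$ the module $\Omega$ is trivial, so only case (iii) of the proof arises. We find that $\CH_7^2$, $\CH^3_7$ and $\CH_7^4$ have dimensions $1$, $14$ and $37$.
The first number agrees with the computation of \cite{Se2} for $n=6$, quoted in \cite[\S5]{DL}.
\end{ex}

\subsection{The whole Milnor fibre}\label{ss:complete}
We now prove Theorem \ref{thm:C}. Write $n(n-1)/2=pp'$, where $p=[n/2]\geq19$ and $p'\in\{n-1,n\}$ are prime.
Each element of $\mu_m$ is $\pm\xi$, where $\xi$ has order $1$, $p$, $p'$ or $pp'$. The eigenspaces for $\xi$ and $-\xi$ differ by $\ve$, so it is enough to
give one of them.

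\begin{enumerate}
\item If $\xi=1$, then $H^j(F)_1=H^j(U,\C)$. This is pure of weight $2j$, and its character is given by \cite{Le}.
\item If $\xi$ has order $pp'$, then $\xi^{s(s-1)}\neq1$ for $2\leq s<n$. So no boundary divisor is resonant, and by the purity result of \cite[\S5]{DL}
the space $H^*(F)_\xi$ lies in degree and weight $n-2$. It equals $(-1)^nX_n(\xi)$, see \eqref{eq:X}.
\item If $\xi$ has order $p'$, take $\zeta=\xi$. Then $k=1$, and $H^*(F)_{-\xi}$ is obtained by Lemma \ref{lem:red} from the module $-\chi_{p'+1}$,
placed in degree and weight $p'-2$.
\item If $\xi$ has order $p$, take $\zeta=\xi$. Then $k=2$, and $H^*(F)_{-\xi}$ is obtained by Lemma \ref{lem:red} from Theorem \ref{thm:k2} and \eqref{eq:swap}.
\end{enumerate}

This determines every $\Gr^W_wH^j(F,\C)$ as a $\Gamma$-module. For example, if $n=2p+1$, then the non-trivial eigenvalues $t\neq\pm1$ first appear in degree $n-5$,
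and for $\zeta$ of order $p$ we have
$$
H^{n-5}(F)_{-\zeta}=1,\qquad
H^{n-4}(F)_{-\zeta}=\rho+V^{(n-2,2)}+\sum_{\kappa}a_\kappa V^{(n-4,\kappa)},
$$
of weights $n-5$ and $n-3$ respectively.

\end{document}
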